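# A short pathwise proof of the scaling limits of weakly asymmetric interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etheridge and Labbé proved that a weakly asymmetric corner-flip interface above a wall, started in equilibrium, converges to the reflected stochastic heat equation. They gave companion results for a free interface and for two non-crossing interfaces. We give one short proof for all three models. A deterministic maximum principle handles the wall. The variance of the noise is found by applying the generator to the square of the height. The proof uses no block estimates, Sobolev spaces or resolvents, and it works for any convergent initial data. For two interfaces it also shows that the two reflection measures have the same limit.

## 1. Models and results

### 1.1 The models

Let $n$ be even (it is $2N$ in [EL]) and let $\Lambda=\{1/n,\dots,(n-1)/n\}$. Let $C_0$ be the space of continuous functions on $[0,1]$ that vanish at both ends. A *path* is an element of $C_0$ that is affine between consecutive multiples of $1/n$, with steps $\pm n^{-1/2}$. The three state spaces are as follows.

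- **Model 1:** one path $h$.
- **Model 1-w:** one path $h\ge0$.
- **Model 2:** a pair of paths $h=(h^+,h^-)$ with $h^++h^-\ge 0$. The ordered interfaces of [EL] are $h^+\ge -h^-$.

Write $\mathcal C$ for the closed subset of $C_0$ or $C_0\times C_0$ defined by the same constraint.

Fix a Riemann integrable function $\sigma$ on $[0,1]$, and define rates by
$$p(x)+q(x)=n^2,\qquad \log\frac{p(x)}{q(x)}=4\sigma(x)\,n^{-3/2}. \tag{1}$$
In each path, a valley at $x\in\Lambda$ flips to a peak at rate $p(x)$. A peak flips to a valley at rate $q(x)$, unless this would violate the constraint, in which case the peak is *blocked*. The reflection measure of a path is
$$\zeta=\frac1n\sum_{x\in\Lambda}r_t(x)\,dt\otimes\delta_x,\qquad r_t(x)=\frac{2q(x)}{\sqrt n}\,\mathbf 1\{\text{blocked peak at }x\text{ at time }t\}. \tag{2}$$
It lies in the space $\mathbb M$ of measures $m$ on $[0,\infty)\times(0,1)$ for which $x(1-x)m$ is finite on bounded time intervals. Convergence in $\mathbb M$ means convergence of $\int x(1-x)g\,dm$ for every $g\in C_c([0,\infty)\times[0,1])$.

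We suppress the dependence on $n$ throughout. Limiting objects carry a bar.

### 1.2 Results

The limiting equations are
$$\partial_t\bar h=\tfrac12\partial_x^2\bar h+\sigma+\dot W; \tag{3a}$$
$$\partial_t\bar h=\tfrac12\partial_x^2\bar h+\sigma+\dot W+\bar\zeta,\qquad \bar h\ge0,\qquad \int\bar h\,d\bar\zeta=0; \tag{3b}$$
$$\partial_t\bar h^\pm=\tfrac12\partial_x^2\bar h^\pm+\sigma+\dot W^\pm+\tfrac12\bar\zeta,\qquad \bar h^++\bar h^-\ge0,\qquad \int(\bar h^++\bar h^-)\,d\bar\zeta=0. \tag{3c}$$
Here $\bar h$ is a continuous $\mathcal C$-valued process and $\bar\zeta\in\mathbb M$. The space-time white noises are independent of each other and of $\bar h_0$. The equations are integrated over $[0,t]$ and tested against $\varphi\in C_c^2(0,1)$. Their solutions are pathwise unique (Section 3).

**Theorem 1 (dynamics).** *Suppose that $h_0\Rightarrow\bar h_0$ in $\mathcal C$. Then the following convergences in law hold, with $h$ viewed in the Skorokhod space $\mathbb D([0,\infty),\mathcal C)$ and the measures in $\mathbb M$.*

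*(a) In Model 1, $h\Rightarrow\bar h$, the solution of (3a).*

*(b) In Model 1-w, $(h,\zeta)\Rightarrow(\bar h,\bar\zeta)$, the solution of (3b).*

*(c) In Model 2, $(h,\zeta^+,\zeta^-)\Rightarrow(\bar h,\frac12\bar\zeta,\frac12\bar\zeta)$, where $(\bar h,\bar\zeta)$ is the solution of (3c).*

Write $\langle f,g\rangle=\int_0^1fg$ and $\langle f,g\rangle_n=\frac1n\sum_{x\in\Lambda}f(x)g(x)$. Put $u=h$ in the one-path models and $u=h^++h^-$ in Model 2.

Each chain is irreducible, since upward flips lead to the maximal state and can be undone. An upward flip at $x$ increases $2\langle\sigma,u\rangle_n$ by $\log(p(x)/q(x))$. So the unique invariant law is the reversible measure
$$\mu(h)\propto\exp\big(2\langle\sigma,u\rangle_n\big). \tag{4}$$

Let $B$ be a Brownian bridge and $\mathbf e$ an independent normalised Brownian excursion. In the three models, let $\mathbf P$ be the law of $B$, of $\mathbf e$, and of $(\mathbf e+B,\mathbf e-B)/\sqrt2$, respectively. The last is the Dyson bridge of [EL] in our coordinates, as one sees by adding and subtracting its two defining equations.

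**Theorem 2 (equilibrium).** *The measures $\mu$ converge weakly on $\mathcal C$ to $Z^{-1}e^{2\langle\sigma,u\rangle}\mathbf P$, where $Z$ is the normalising constant. Moreover, $\sup_n\mu(e^{\lambda\|h\|_\infty})<\infty$ for every $\lambda>0$.*

Together these statements contain all four main theorems of [EL], namely Theorems 1–4 there.

### 1.3 Previous proofs

Etheridge and Labbé [EL] assume for the dynamics that $\sigma$ is $\frac12$-Hölder. They prove (a) under a uniform Hölder moment bound on the initial data, and (b) in equilibrium. For Model 2 in equilibrium they prove tightness and describe the limit points, but leave open whether the two reflection measures agree. Their proof adapts the superexponential one-block and two-block estimates of [KOV]. For tightness with a constraint, it interpolates between a static Sobolev–Slobodeckij bound and a dynamic bound in a negative Sobolev space. Part (a) needs a separate tightness proof.

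Two later papers avoid block estimates, both in equilibrium.

- Labbé, Laslier, Toninelli and Zambotti [LLTZ] prove a general convergence theorem for stationary processes. They deduce convergence, with a common reflection measure, for a pair of interfaces very similar to Model 2. The method needs tightness, equicontinuity of the resolvents, an integration by parts identity characterising the limit, and convergence of its discrete counterpart.
- Faugère and Labbé [FL] treat the symmetric wall model on the half-line, a setting we do not consider. They count corners under the invariant measure, and prove tightness using the Lyons–Zheng decomposition and static Sobolev estimates.

For continuous heights, equilibrium convergence to the reflected equation is due to Funaki and Olla [FO], with another proof by Zambotti [Za]. Zhang [Zh] proved convergence of lattice systems of reflected SDEs driven by Brownian motions.

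### 1.4 What is new

Our proof of (a) and (b) consists of three lemmas and never uses the invariant measure.

1. We write $h=v+z$, where $v$ solves the linear equation driven by the martingale *of the constrained chain itself*. The maximum principle shows that $z$ inherits the modulus of continuity of $v$ (Lemma 1).
2. Tightness is then needed only for $v$, where it is the usual estimate for a stochastic convolution (Lemma 2).
3. An exact formula for the generator applied to $h(x)^2$ identifies the noise and the drift (Lemma 3). It replaces all local equilibrium arguments.

Part (c) needs one further lemma, which rests on an inequality involving three states. The simpler proof also gives a stronger theorem. It removes stationarity and both Hölder assumptions, and gives full convergence in Model 2.

Several ingredients are borrowed. The splitting $h=v+z$ is due to Nualart and Pardoux [NP]. Zhang [Zh] used it on the lattice and proved a version of Lemma 1 by comparison, penalisation and smoothing. We use comparison alone, through the classical device of comparing a solution with its translates. Lemma 2 is standard in kind; see [Gy] and [EL, Appendix B]. Using the microscopic equation to control its own bracket is in the spirit of Bertini and Giacomin [BG]. Section 6 uses the Feynman–Kac method of [KL, Appendix 1]. Section 7 follows [EL] and is included for completeness.

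## 2. Splitting off the reflection

It suffices to prove Theorem 1 for deterministic initial states with $h_0\to\bar h_0$ uniformly. The general case follows by applying Skorokhod's representation theorem to the initial states, conditioning on them, and using bounded convergence.

Let $Q_T=[0,T]\times[0,1]$. Constants $C$ depend only on $T$ and $\|\sigma\|_\infty$. Functions given on $\Lambda$ are set to zero at $0$ and $1$ and interpolated linearly. Define
$$Af(x)=\tfrac{n^2}2\big(f(x+\tfrac1n)-2f(x)+f(x-\tfrac1n)\big).$$
This operator is symmetric for $\langle\cdot,\cdot\rangle_n$ on functions that vanish at $0$ and $1$.

Formulas for a single path $h$ apply in Model 2 to each of $h^+$ and $h^-$.

Let $\mathcal L$ be the generator of the chain, and let $c(x)$ be the indicator of a peak or valley at $x$. A flip changes $h(x)$ by $\pm2n^{-1/2}$. The value of $Ah(x)$ is $n^{3/2}$ at a valley, $-n^{3/2}$ at a peak, and $0$ otherwise. Checking each case gives
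$$\mathcal L[h(x)]=Ah(x)+b(x)+r(x),\qquad b=n^{-1/2}(p-q)\,c. \tag{5}$$
Hence $dh=(Ah+b+r)\,dt+dM$, where $M(x)$ is a martingale with jumps $\pm2n^{-1/2}$. Its predictable bracket is
$$n\int_0^ta_s(x)\,ds,\qquad a(x)=4n^{-2}\times(\text{current flip rate at }x).$$
Martingales at different sites, or of different paths, are orthogonal because they never jump together.

By (1), $b=2\sigma c+O(n^{-3})$ and $a=2c-2n^{-3/2}r+O(n^{-3/2})$. We only need
$$0\le a\le4,\qquad |b|\le C,\qquad |b-\sigma a|\le Cn^{-3/2}(1+r). \tag{6}$$

Now write $h=v+z$, where
$$dv=(Av+b)\,dt+dM,\qquad v_0=h_0, \tag{7}$$
$$\partial_tz=Az+r,\qquad z_0=0. \tag{8}$$

The semigroup $P_t=e^{tA}$ is given by $P_tf(x)=\mathbb Ef(X_t)=\langle G_t(x,\cdot),f\rangle_n$. Here $X$ is the random walk with generator $A$, started at $x$ and stopped on $\{0,1\}$, and
$$G_t(x,x')=2\sum_{j=1}^{n-1}e^{-\lambda_jt}\sin(j\pi x)\sin(j\pi x'),\qquad\lambda_j=n^2\Big(1-\cos\frac{j\pi}n\Big)\ge2j^2. \tag{9}$$
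In particular $0\le G\le n$ and $\mathbb E(X_t-x)^2\le t$. Set $G_t=0$ for $t<0$. Then
$$z_t(x)=\int G_{t-s}(x,x')\,\zeta(ds,dx')\ge0. \tag{10}$$

## 3. The obstacle problem

This section is deterministic. Let $\bar v:[0,\infty)\to C_0$ be continuous, with $\bar v_0\ge0$. A solution of the *obstacle problem for $\bar v$* consists of a continuous $\bar z:[0,\infty)\to C_0$ and a measure $\bar\zeta\in\mathbb M$ such that, in the weak sense above,
$$\partial_t\bar z=\tfrac12\partial_x^2\bar z+\bar\zeta,\qquad \bar z_0=0,\qquad\bar v+\bar z\ge0,\qquad\int(\bar v+\bar z)\,d\bar\zeta=0. \tag{11}$$

There is at most one solution [NP, Theorem 1.4]. Here is a short proof. Let $y=\bar z-\bar z'$ be the difference of two solutions, extended by zero to $\mathbb R^2$. On the open set $U=\{y>0\}$ we have $\bar v+\bar z>0$. So $\bar\zeta(U)=0$, and $(\partial_t-\frac12\partial_x^2)y\le0$ on $U$ as a distribution.

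Suppose that $m=\max_{Q_T}y>0$, and let $y^\delta$ be a mollification of $y$ at radius $\delta$. For small $\delta$, the maximum of $y^\delta-mt/(2T)$ on $Q_T$ is attained at a point whose closed $\delta$-neighbourhood lies in $U$. At that point $(\partial_t-\frac12\partial_x^2)y^\delta$ is both at most $0$ and at least $m/(2T)$, a contradiction. By symmetry $y=0$, and the equation then determines $\bar\zeta$. The same argument gives uniqueness for (3a).

Subtracting the linear equation gives the following descriptions of the other two limits.

- If $\bar v$ solves (3a), the solution of (3b) with the same noise and initial state is $(\bar v+\bar z,\bar\zeta)$, where $(\bar z,\bar\zeta)$ solves (11).
- If $\bar v^\pm$ solve (3a) with noises $\dot W^\pm$, the solution of (3c) is given by $\bar h^\pm=\bar v^\pm+\frac12\bar z$, where $(\bar z,\bar\zeta)$ solves (11) for $\bar v^++\bar v^-$.

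In Model 1-w, a peak is blocked only at height $n^{-1/2}$. So the discrete fields satisfy
$$v+z\ge0,\qquad r\ge0,\qquad r=0\ \text{ wherever }\ v+z>n^{-1/2}. \tag{12}$$
In Model 2 the same holds for the sums $v^++v^-$, $z^++z^-$ and $r^++r^-$.

**Lemma 1.** *Suppose that $(v,z,r)$ satisfies (8) and (12) for each $n$, and define $\zeta$ from $r$ as in (2). If $v\to\bar v$ locally uniformly and $\bar v$ is continuous, then $z\to\bar z$ locally uniformly and $\zeta\to\bar\zeta$ in $\mathbb M$, where $(\bar z,\bar\zeta)$ solves (11).*

*Proof.* In the first two steps, all space coordinates are multiples of $1/n$.

**Step 1: comparison.** Let $R=[t_0,t_1]\times[x_0,x_1]\subset Q_T$. Its parabolic boundary consists of the points with $t=t_0$ or $x\in\{x_0,x_1\}$. Call a function $y$, Lipschitz in time, a *barrier on $R$* if

- $\partial_ty\ge Ay$ for $x_0<x<x_1$ and almost every $t$,
- $v+y\ge n^{-1/2}$ on $R$, and
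- $y\ge z$ on the parabolic boundary.

Every barrier satisfies $y\ge z$ on $R$. Indeed, (12) gives $r=0$ wherever $z>y$. Therefore
$$\frac d{dt}\sum_{x_0<x<x_1}(z-y)_+^2\le2\sum_{x_0<x<x_1}(z-y)_+\,A(z-y)\le0,$$
where the last inequality is summation by parts. The sum on the left vanishes at time $t_0$, so it always vanishes.

**Step 2: compactness of $z$.** Fix $T$ and $\varepsilon>0$. Since $\bar v$ is uniformly continuous on $Q_T$, there is a $K$ such that, with $\omega(d)=\varepsilon+Kd$ and for all large $n$,
$$|v(\xi)-v(\xi')|+n^{-1/2}\le\omega(|\xi-\xi'|),\qquad\xi,\xi'\in Q_T. \tag{13}$$
On the parabolic boundary of $Q_T$ we have $z=0$ and $v\ge0$. So the affine functions $\omega(t)$, $\omega(x)$ and $\omega(1-x)$ are barriers on $Q_T$, and
$$0\le z_t(x)\le\omega\big(\min(t,x,1-x)\big). \tag{14}$$

For a space-time shift $\tau$, consider $y=z(\cdot+\tau)+\omega(|\tau|)$ on $R=Q_T\cap(Q_T-\tau)$. The first barrier condition holds because $r\ge0$. The second follows from (13) and $v+z\ge0$. The third follows from (14), because $\min(t,x,1-x)\le|\tau|$ on the parabolic boundary of $R$. Hence
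$$|z(\xi)-z(\xi')|\le\omega(|\xi-\xi'|),\qquad\xi,\xi'\in Q_T. \tag{15}$$
As $\varepsilon$ is arbitrary, the Arzelà–Ascoli theorem shows that the interpolated functions $z$ are relatively compact in $C(Q_T)$.

**Step 3: compactness of $\zeta$.** For $\delta\in\Lambda$ with $\delta\le\frac12$, test (8) against $\varphi_\delta(x)=\min(x,1-x,\delta)$. Using (14),
$$\int_{Q_T}\varphi_\delta\,d\zeta=\langle z_T,\varphi_\delta\rangle_n+\frac12\int_0^T\big(z_s(\delta)+z_s(1-\delta)\big)\,ds\le\delta\,\omega(1)+T\omega(\delta).$$
Taking $\delta=\frac12$ bounds the mass of $x(1-x)\zeta$ on $Q_T$. Taking $\varepsilon$ and then $\delta$ small shows that none of this mass escapes to $x=0$ or $x=1$. So the measures $\zeta$ are relatively compact in $\mathbb M$.

**Step 4: the limit.** Let $(\bar z,\bar\zeta)$ be a limit point. For $\varphi\in C_c^2(0,1)$,
$$\langle z_t,\varphi\rangle_n=\int_0^t\langle z_s,A\varphi\rangle_n\,ds+\int_{Q_t}\varphi\,d\zeta .$$
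Since $A\varphi\to\frac12\varphi''$ uniformly, we obtain the equation in (11) for all but countably many $t$, and then for all $t$ by right-continuity. Clearly $\bar v+\bar z\ge0$. Finally, for nonnegative $\psi\in C_c([0,\infty)\times(0,1))$, (12) gives
$$\int\psi\,(\bar v+\bar z)\,d\bar\zeta=\lim\int\psi\,(v+z)\,d\zeta\le\lim n^{-1/2}\int\psi\,d\zeta=0.$$
Thus every limit point solves (11), and uniqueness completes the proof. ∎

## 4. Tightness of the linear part

We use the following standard bound. If a martingale $Y$ starts at $0$, has jumps of size at most $\kappa$, and has predictable bracket $\beta_t\le\kappa^2$, then
$$\big\|\sup_t|Y_t|\big\|_{10}\le C\kappa, \tag{16}$$
where $\|\cdot\|_{10}$ is the norm of $L^{10}(\mathbb P)$. Indeed, $e^s-1-s\le s^2$ for $|s|\le1$, so the processes $\exp(\pm Y/\kappa-\beta/\kappa^2)$ are supermartingales. This gives $\mathbb P(\sup|Y|>\kappa s)\le2e^{1-s}$.

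**Lemma 2.** *In all three models, $v$ is tight in $\mathbb D([0,\infty),C_0)$, and its limit points are continuous.*

*Proof.* Fix an integer $T$ and write $v_t=P_th_0+w_t$. The first term converges uniformly on $Q_T$ to the heat flow of $\bar h_0$. This is clear when the initial function is a fixed finite sine sum. It follows in general because such sums are dense in $C_0$ and $P_t$ contracts the supremum norm.

The second term is
$$w_t(x)=\int_0^T\langle G_{t-s}(x,\cdot),\,b_s\,ds+dM_s\rangle_n .$$
Take $t,t'\le T$ and lattice points $x,x'\in[0,1]$. Put $\rho=|x-x'|+|t-t'|^{1/2}$ and $F_s=G_{t-s}(x,\cdot)-G_{t'-s}(x',\cdot)$. By (9) and Parseval's identity,
$$\int_{\mathbb R}\langle F_s,F_s\rangle_n\,ds\le C\sum_{j=1}^{n-1}\frac{(\sin j\pi x-\sin j\pi x')^2+1-e^{-\lambda_j|t-t'|}}{\lambda_j}\le C\sum_{j\ge1}\min(\rho^2,j^{-2})\le C\rho .$$
By (6) and the Cauchy–Schwarz inequality, $|\int_0^T\langle F_s,b_s\rangle_n\,ds|\le C\rho^{1/2}$. The martingale $\int\langle F_s,dM_s\rangle_n$ has bracket $\int\langle a_s,F_s^2\rangle_n\,ds\le C\rho$. Its jumps are at most $2n^{-1/2}$, because $|F|\le n$. So (16) gives
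$$\|w_t(x)-w_{t'}(x')\|_{10}\le C(\rho+1/n)^{1/2}. \tag{17}$$

Let $\tilde w$ be the bilinear interpolation of $w$ from the grid with time mesh $n^{-2}$ and space mesh $n^{-1}$. Distinct grid points have $\rho\ge1/n$, so on the grid
$$\|\tilde w(\xi)-\tilde w(\xi')\|_{10}\le C|\xi-\xi'|^{1/4}.$$
This extends to all of $Q_T$. To see it, vary one coordinate at a time, cut at the first and last grid lines crossed, and use linearity inside a cell. Since $10/4>2$, the Kolmogorov–Chentsov criterion shows that $\tilde w$ is tight in $C(Q_T)$.

It remains to compare $w$ with $\tilde w$. We have $dw=(Aw+b)\,dt+dM$, and (17) gives $\|Aw_t(x)\|_{10}\le Cn^{3/2}$. Applying (16) to the increments of $M(x)$, we obtain
$$\Big\|\sup_{s\le t\le s+n^{-2}}|w_t(x)-w_s(x)|\Big\|_{10}\le Cn^{-1/2}.$$
Summing over the $O(n^3)$ grid points yields $\mathbb E\sup_{Q_T}|w-\tilde w|^{10}\le Cn^{-2}$. ∎

## 5. The noise, and the proof of Theorem 1(a) and (b)

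By Lemma 2, every subsequence has a further subsequence along which $v$ converges in law to a continuous $\bar v$. In Model 2 we take both components jointly. It suffices to prove Theorem 1 along such a subsequence, which we now fix.

The path $h$ is a measurable function of $v$, because it is piecewise constant in time and has the same initial value and jumps as $v$. By Skorokhod's theorem we may therefore realise the chains on one probability space so that $v\to\bar v$ locally uniformly, almost surely.

In Model 1 we have $z=0$ and $\zeta=0$. In the other models Lemma 1 applies, to the sums in the case of Model 2. Since $z^\pm$ and $\zeta^\pm$ are nonnegative, each path in each model satisfies
$$\sup_n\Big(\sup_{Q_T}|h|+\int_{Q_T}x(1-x)\,d\zeta\Big)<\infty\qquad\text{almost surely}. \tag{18}$$

The next lemma says that, on average, half of the sites are corners.

**Lemma 3.** *For every Riemann integrable $f$ and every $t\ge0$,*
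$$\int_0^t\langle a_s,f\rangle_n\,ds\longrightarrow t\int_0^1f\qquad\text{in probability}.$$

*Proof.* Every step of $h$ has square $1/n$, so $A(h^2)=2hAh+n$. By (5) and the definition of $a$, we also have $\mathcal L(h^2)=2h(Ah+b+r)+na$. Subtracting gives, at every site,
$$n(a-1)=\mathcal L(h^2)-A(h^2)-2h(b+r). \tag{19}$$
Test this against $\varphi\in C_c^2(0,1)$ and integrate in time:
$$n\int_0^t\langle a_s-1,\varphi\rangle_n\,ds=\langle h_t^2-h_0^2,\varphi\rangle_n-\int_0^t\big(\langle h_s^2,A\varphi\rangle_n+2\langle h_sb_s,\varphi\rangle_n\big)\,ds-2\int_{Q_t}h\varphi\,d\zeta-Y_t .$$
Here $Y$ is the Dynkin martingale of $\langle h^2,\varphi\rangle_n$.

By (18), all terms on the right except $Y_t$ are almost surely bounded in $n$. Every path satisfies $|h|\le\sqrt n/2$, so the jumps of $Y$ are at most $2\|\varphi\|_\infty/n$. They occur at total rate at most $n^3$, so $\mathbb EY_t^2\le4\|\varphi\|_\infty^2\,nt$. Dividing by $n$ proves the lemma for $f=\varphi$.

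For general $f$, note that $|\langle a_s,f-\varphi\rangle_n|\le4\langle1,|f-\varphi|\rangle_n$. The right side converges to $4\int_0^1|f-\varphi|$, which can be made arbitrarily small. ∎

We now identify $\bar v$. For $\varphi\in C_c^2(0,1)$, equation (7) reads
$$\langle M_t,\varphi\rangle_n=\langle v_t-h_0,\varphi\rangle_n-\int_0^t\langle v_s,A\varphi\rangle_n\,ds-\int_0^t\langle b_s,\varphi\rangle_n\,ds .$$
By (6), (18) and Lemma 3 with $f=\sigma\varphi$, the last integral tends to $t\langle\sigma,\varphi\rangle$ in probability. Hence $\langle M_t,\varphi\rangle_n$ converges in probability to
$$W_t(\varphi):=\langle\bar v_t-\bar h_0,\varphi\rangle-\frac12\int_0^t\langle\bar v_s,\varphi''\rangle\,ds-t\langle\sigma,\varphi\rangle .$$

We use the martingale central limit theorem [EK, Theorem 7.1.4] in the following form. Consider vector martingales that start at $0$ and whose jumps are bounded by constants tending to $0$. If their predictable covariations are continuous and converge in probability to $t\Sigma$ for each $t$, with $\Sigma$ a constant matrix, then they converge in law to Brownian motion with covariance $\Sigma$.

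The martingales $\langle M,\varphi\rangle_n$ have jumps $O(n^{-3/2})$. By Lemma 3, their covariations satisfy
$$\int_0^t\langle a_s,\varphi\psi\rangle_n\,ds\longrightarrow t\langle\varphi,\psi\rangle .$$
So $W$ is a centred Gaussian field with covariance $\min(s,t)\langle\varphi,\psi\rangle$. This says that $\dot W$ is a space-time white noise and that $\bar v$ solves (3a). In Model 2 the martingales of the two paths are orthogonal, so $\bar v^+$ and $\bar v^-$ solve (3a) with independent noises.

In Model 1 we have $h=v$, which proves (a). In Model 1-w, Lemma 1 gives $(h,\zeta)\to(\bar v+\bar z,\bar\zeta)$ almost surely, and this pair is the solution of (3b). This proves (b). ∎

## 6. Two paths: proof of Theorem 1(c)

In this section write $z=z^++z^-$ and $\zeta=\zeta^++\zeta^-$. We already know that $(z,\zeta)$ converges almost surely to the solution $(\bar z,\bar\zeta)$ of the obstacle problem for $\bar v^++\bar v^-$. It remains to show that the two paths share the reflection equally.

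**Lemma 4.** *Let $n$ be large, depending only on $\|\sigma\|_\infty$. For any initial state and any deterministic bounded measurable $f$ on $Q_T$, with probability at least $1-2e^{-n}$,*
$$\Big|\int_{Q_T}f\,d(\zeta^+-\zeta^-)\Big|\le n^{-1/4}\Big(4+2\int_{Q_T}f^2\,d\zeta\Big).$$

*Proof.* Let $\chi_x^\pm$ be the indicator that $h^\pm$ has a blocked peak at $x$.

Take a state $\eta^+$ with $\chi_x^+=1$. By parity, $h^++h^-$ vanishes at $x$. The constraint at the two neighbouring sites then forces $h^-$ to have a valley at $x$. Flip this valley up to obtain a state $\eta^0$. Then flip the peak of $h^+$ down to obtain a state $\eta^-$.

The map $\eta^+\mapsto\eta^-$ is a bijection from $\{\chi_x^+=1\}$ to $\{\chi_x^-=1\}$. It preserves $\mu$, since it leaves $h^++h^-$ unchanged. Both $\eta^+$ and $\eta^-$ jump to $\eta^0$ at rate $p(x)$.

Let $g$ be a function on the state space, with values $g_+,g_0,g_-$ on such a triple. For every real $\theta$,
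$$\theta(g_+^2-g_-^2)-\theta^2(g_+^2+g_-^2)\le\tfrac12(g_+-g_-)^2\le(g_+-g_0)^2+(g_--g_0)^2 .$$
Take $\theta=\theta_s(x)=n^{-1/4}f(s,x)q(x)/p(x)$, multiply by $\mu(\eta^+)p(x)$, and sum over all sites and triples. Distinct triples use distinct edges of the transition graph, so the right side sums to at most the Dirichlet form $-\mu(g\mathcal Lg)$. Thus
$$\mu\big(g(\mathcal L+V_s)g\big)\le0,\qquad V_s=\sum_{x\in\Lambda}p(x)\Big[\theta_s(x)(\chi_x^+-\chi_x^-)-\theta_s(x)^2(\chi_x^++\chi_x^-)\Big].$$

The function
$$g_s(\eta)=\mathbb E\Big[\exp\int_s^TV_t(h_t)\,dt\ \Big|\ h_s=\eta\Big]$$
solves $\partial_sg=-(\mathcal L+V_s)g$ with $g_T=1$. So $\mu(g_s^2)$ is nondecreasing in $s$, and $\mu(g_0^2)\le1$.

There are at most $4^n$ states, and $|u|\le\sqrt n$. By (4), every state therefore has mass at least $4^{-n}e^{-C\sqrt n}\ge e^{-2n}$. Hence $g_0\le e^n$. Markov's inequality gives $\int_0^TV_t(h_t)\,dt\le2n$ with probability at least $1-e^{-n}$.

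On the other hand, $q/p\le2$ for large $n$, so (2) gives
$$\int_0^TV_t(h_t)\,dt\ge\tfrac12n^{5/4}\int_{Q_T}f\,d(\zeta^+-\zeta^-)-n\int_{Q_T}f^2\,d\zeta .$$
Applying these bounds to $f$ and $-f$ proves the lemma. ∎

Put $y=z^+-z^-$, and set $z^\pm_t=0$ for $t<0$. Fix $\delta>0$. The quantity $P_\delta z_{t-\delta}^\pm$ is the part of the integral (10) that comes from $s\le t-\delta$. So $z_t^\pm-P_\delta z_{t-\delta}^\pm\ge0$, and therefore
$$|y_t|\le|P_\delta y_{t-\delta}|+\big(z_t-P_\delta z_{t-\delta}\big). \tag{20}$$
By (15) and the bound $\mathbb E|X_\delta-x|\le\sqrt\delta$, the second term is at most $\omega(\delta+\sqrt\delta)$ on $Q_T$, for all large $n$.

For the first term, note that
$$P_\delta y_{t-\delta}(x)=\int f\,d(\zeta^+-\zeta^-),\qquad f(s,x')=G_{t-s}(x,x')\,\mathbf 1_{\{s\le t-\delta\}}.$$
By (9), $0\le f\le C_\delta$ with $C_\delta$ independent of $n$. Hence $\int f^2\,d\zeta\le C_\delta\,z_t(x)$.

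Apply Lemma 4 at the $O(n^4)$ points of $Q_T$ with $t\in n^{-3}\mathbb Z$ and $x\in\Lambda$. By the Borel–Cantelli lemma, the first term in (20) tends to $0$ uniformly over these points, almost surely. By (8), $|\partial_ty|\le2n^2\sup_{Q_T}z+2n^{3/2}$, so $y$ varies by $o(1)$ between consecutive grid times. Consequently
$$\limsup_n\ \sup_{Q_T}|y|\le\varepsilon+K(\delta+\sqrt\delta).$$
Let $\delta\to0$ along a sequence, and then let $\varepsilon\to0$. We conclude that $z^\pm\to\frac12\bar z$ locally uniformly, almost surely.

Since $\zeta^\pm\le\zeta$, Step 3 of Lemma 1 shows that both sequences $\zeta^\pm$ are relatively compact in $\mathbb M$. Passing to the limit in (8), as in Step 4, identifies every limit point as $\frac12\bar\zeta$. Thus $h^\pm\to\bar v^\pm+\frac12\bar z$ and $\zeta^\pm\to\frac12\bar\zeta$. By Section 3, the limit is the solution of (3c). ∎

## 7. Equilibrium: proof of Theorem 2

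Let $\pi_n$ be the uniform law on the state space. We first show that
$$\pi_n\Rightarrow\mathbf P,\qquad\sup_n\pi_n\big(e^{\lambda\|h\|_\infty}\big)<\infty\quad\text{for every }\lambda>0. \tag{21}$$

**One path.** The convergences are the classical invariance principles for simple random walk bridges [Li] and excursions [Ka]. For bridges, the moment bound follows from symmetry and the reflection principle:
$$\pi_n\big(\max h\ge kn^{-1/2}\big)=\binom n{n/2+k}\Big/\binom n{n/2}\le e^{-k^2/n}.$$
For nonnegative bridges, the moment bound in (21) is the main theorem of [KM].

**Two paths.** At each step exactly one of $S=(h^+-h^-)/2$ and $D=(h^++h^-)/2$ moves. Let $I\subset\{1,\dots,n\}$ be the set of steps at which $S$ moves. Given $I$, the moves of $S$ form a uniform bridge of length $|I|$. The moves of $D$ form an independent uniform nonnegative bridge of length $n-|I|$. So the moment bound follows from the one-path cases.

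For two unconditioned walks, $I$ is a uniformly random subset. By Hoeffding's inequality,
$$\max_{k\le n}\big|\,|I\cap[1,k]|-k/2\,\big|\le n^{2/3}$$
outside an event of probability at most $2ne^{-2n^{1/3}}$. The conditioning that defines $\pi_n$ has probability at least a constant times $n^{-3}$, since it holds whenever both walks are nonnegative bridges. So the displayed bound also holds with $\pi_n$-probability tending to $1$. The one-path invariance principles now give $(S,D)\Rightarrow(B,\mathbf e)/\sqrt2$. This proves (21).

**The tilt.** Since $\sigma$ is Riemann integrable, $\langle\sigma,u\rangle_n\to\langle\sigma,\bar u\rangle$ whenever $u\to\bar u$ uniformly. By (21), the weights $e^{2\langle\sigma,u\rangle_n}$ are bounded in $L^2(\pi_n)$. Hence, for every bounded continuous $F$,
$$\pi_n\big(Fe^{2\langle\sigma,u\rangle_n}\big)\longrightarrow\mathbf P\big(Fe^{2\langle\sigma,u\rangle}\big).$$
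Dividing by the case $F=1$ gives the convergence of $\mu$. The exponential moment bound for $\mu$ follows from (21) and the Cauchy–Schwarz inequality. ∎
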